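\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Box dimensions and $L^q$-spectra of invariant graphs]{Box dimensions and $L^q$-spectra of invariant graphs: exact formulas, without conformality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37C45; Secondary 28A80, 37D20, 37D35}
\keywords{Invariant graph, Weierstrass function, box dimension, non-conformal repeller, subadditive pressure.}

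\begin{abstract}
We study the invariant graph of a smooth skew product which expands a one-dimensional fibre over an expanding map of a closed manifold of any dimension. We prove that its box dimension always exists, and we compute it, together with the $L^q$-spectrum of its oscillations, from a subadditive pressure. No conformality, bunching, domination or genericity is assumed. The pressure involves the derivative of the base map modulo a canonical foliation along which the graph is smooth. Over a transitive Anosov diffeomorphism we obtain the corresponding formula for affine fibre maps and all forcing functions outside a proper closed subspace.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Let $M$ be a closed connected Riemannian manifold of dimension $d$, and let $T:M\to M$ be an expanding map or a transitive Anosov diffeomorphism. Consider a \textit{skew product}
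\begin{equation}\label{skew}
F:M\times\R\to M\times\R,\qquad F(x,y)=(Tx,f(x,y)),\qquad \inf|\partial_yf|>1 .
\end{equation}
By the contraction principle, exactly one continuous function $u:M\to\R$ satisfies
$$u(Tx)=f(x,u(x)).$$
Its graph $\Gamma$ is called the \textit{invariant graph} of $F$. Put $\lambda(x)=|\partial_yf(x,u(x))|^{-1}$. In the \textit{affine} case $f(x,y)=(y-g(x))/\lambda(x)$ we get the \textit{Weierstrass-type function}
\begin{equation}\label{weier}
u(x)=\sum_{n\ge0}\lambda(x)\lambda(Tx)\cdots\lambda(T^{n-1}x)\,g(T^nx).
\end{equation}
The graph is a repeller of $F$ when $T$ is expanding, and an attractor of $F^{-1}$ when $T$ is Anosov.

Invariant graphs are among the oldest examples in the dimension theory of dynamical systems. Work on them has followed two lines. The first seeks \textit{exact formulas} over special bases. Kaplan, Mallet-Paret and Yorke \cite{KMY84} computed the box dimension for linear bases and constant $\lambda$. Bedford \cite{B89} treated nonlinear one-dimensional bases; see also \cite{PU89}. If $\lambda|T'|>1$ and the graph is not smooth, its box dimension is the solution $D$ of
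\begin{equation}\label{bedford}
P_{\rm top}\big(\log\lambda-(D-1)\log|T'|\big)=0 .
\end{equation}
D\'iaz, Gelfert, Gr\"oger and J\"ager \cite{DGGJ19} proved such formulas over hyperbolic sets of surface diffeomorphisms, and Walkden and Withers \cite{WW18} allowed non-uniform expansion of the fibres. For H\"older regularity see \cite{HNW02}, and for the Hausdorff dimension over linear circle maps see \cite{BBR14,S18,RS21}.

The second line gives \textit{bounds} for general systems. Falconer \cite{F94} bounded the box dimension of a bunched non-conformal repeller by the zero of a pressure of singular values, now called the \textit{singularity dimension}. He proved equality for bunched planar repellers containing a non-differentiable arc. Feng and Simon \cite{FS23} proved the upper bound for all $C^1$ repellers; see \cite{LPTX26} for recent work on surface repellers. For bases of any dimension, Xu and Zhang \cite{XZ24} showed under a domination hypothesis that an invariant section is either smooth along unstable leaves or has a fractal graph. The singularity dimension need not be the true value, and a non-conformal fractal, even a self-affine one, need not have a box dimension at all \cite{SA26}.

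The box dimension of $\Gamma$ is one member of a family of exponents. For $q\ge1$ and $\delta>0$ put
\begin{align*}
\mathcal O_\delta^q(u)&=\int_M\ \sup_{z\in B(x,\delta)}|u(z)-u(x)|^q\,dx,\\
\mathcal I_\delta^q(u)&=\delta^{-d}\int_M\int_{B(x,\delta)}|u(z)-u(x)|^q\,dz\,dx .
\end{align*}

\begin{definition}
If $\log\mathcal O^q_\delta(u)/\log\delta$ and $\log\mathcal I^q_\delta(u)/\log\delta$ have a common limit as $\delta\to0$, we call it the \emph{$L^q$-spectrum} of $u$ and denote it by $\tau_u(q)$.
\end{definition}

The value $\tau_u(1)$ determines $\dim_B\Gamma$, and $\tau_u(q)/q$ is the critical exponent of $u$ in the fractional Sobolev scale $W^{t,q}$, $0<t<1$.

In the exact formulas above, the base is linear or has only one expanding direction. To our knowledge, the following questions have remained open for other bases.\vspace{0.2cm}

\textit{$\bullet$ Does the box dimension of $\Gamma$ exist?}

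\textit{$\bullet$ What replaces \eqref{bedford}, and when is the singularity dimension correct?}

\textit{$\bullet$ What is the exact Sobolev and H\"older regularity of $u$?}\vspace{0.2cm}

We answer them for every $C^\infty$ system \eqref{skew} with expanding base. There is a canonical smooth invariant subbundle $E\subseteq TM$ along which $u$ is smooth, and we will prove that either $u$ is smooth or
\begin{equation}\label{intro}
\dim_B\Gamma=\max\Big\{d,\ d+1-\min_\mu\frac{\kappa(\mu)+\Lambda(\mu)-h(\mu)}{\chi(\mu)}\Big\}.
\end{equation}
Here $\mu$ ranges over the ergodic measures of $T$, $h$ is the entropy, $\kappa$ is the fibre exponent, $\Lambda$ is the sum of the positive exponents of $T$, and $\chi$ is the top exponent of $DT$ \textit{on the quotient $TM/E$}. For Anosov bases we prove \eqref{intro}, with $E=0$, for the functions \eqref{weier} with $g$ outside a proper closed subspace.

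There are two difficulties. First, without bunching, $\|DT^n\|$ need not have bounded distortion, so the derivative at the centre of a small ball does not describe its images. We only follow orbits exponentially close to a typical orbit, which costs an arbitrarily small exponential factor. Second, the image of a small ball is thin, and it only samples $u$ along the fastest direction. We show that if $u$ does not oscillate in this direction, then $\Gamma$ is preserved by a smooth flow. The bundle $E$ collects all such flows, so this cannot happen in the quotient.

Singular value functions modified to account for degenerate directions were introduced by Fraser \cite{Fr12,Fr16} to compute box dimensions and $L^q$-spectra of box-like self-affine sets and measures. Their graph-directed form is due to Qiu and Wang \cite{QW23}. Our pressure is of this kind. Comparing $\Gamma$ with strong unstable manifolds is the classical way to detect roughness; see \cite{KMY84,B89,DGGJ19}.

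\vspace{0.2cm}
\noindent\textit{Basic setting and notations.}
\vspace{0.2cm}

From now on $T$ and $f$ are \textit{smooth}, meaning $C^\infty$. Writing $u(x)$ as a function of $x$ and $u(Tx)$ gives
$$|u(x)-u(z)|\le C\dist(x,z)+\theta|u(Tx)-u(Tz)|$$
with $\theta<1$. Iterating, we see that $u$ is H\"older continuous. We fix a H\"older exponent $\alpha\in(0,1]$.

Let $J$ be the Jacobian of $T$ if $T$ is expanding, and its Jacobian along the unstable bundle if $T$ is Anosov. Write $\lambda_n=\prod_{i<n}\lambda\circ T^i$ and $J_n=\prod_{i<n}J\circ T^i$. For an invariant probability measure $\mu$ put
$$\kappa(\mu)=-\int\log\lambda\,d\mu,\qquad \Lambda(\mu)=\int\log J\,d\mu .$$
Ruelle's inequality says that $h(\mu)\le\Lambda(\mu)$.

The notation $a\lesssim b$ stands for $a\le Cb$ with a constant $C$, and $a\asymp b$ for $a\lesssim b\lesssim a$. The \textit{Bowen ball} $B_n(x,r)$ consists of all $z$ with $\dist(T^iz,T^ix)<r$ for $0\le i\le n$. For each small fixed $r$, the volume lemma \cite{BR75} (bounded distortion of $J_n$, in the expanding case) gives
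\begin{equation}\label{vol}
\vol B_n(x,r)\asymp J_n(x)^{-1}\qquad\text{uniformly in }x\text{ and }n.
\end{equation}

\section{Results}\label{sec2}

This section contains the statements; the proofs occupy Sections \ref{sec3}--\ref{sec6}. We begin with the bundle $E$.

Suppose that $T$ is expanding. Call a smooth vector field $X$ on an open set $U\subseteq M$ \textit{tangential} if there is $\Theta\in C^\infty(U\times\R)$ such that the local flow of $X(x)+\Theta(x,y)\partial_y$ preserves $\Gamma$. Equivalently, $u$ solves the equation $\dot y=\Theta(x,y)$ along the integral curves of $X$. Put
$$E_x=\{X(x):X\text{ is tangential on a neighbourhood of }x\}.$$

\begin{proposition}\label{propE}
Let $T$ be expanding. Then $E$ is a smooth, integrable, $DT$-invariant subbundle of $TM$. Let $k$ be its rank and $m=d-k$. Every point of $M$ has a neighbourhood with coordinates $(a,b)\in(-1,1)^k\times(-1,1)^m$ in which $E$ is spanned by $\partial_{a_1},\dots,\partial_{a_k}$ and
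\begin{equation}\label{product}
u(a,b)=G\big(a,b,u(0,b)\big),
\end{equation}
where $G$ is smooth and each $G(a,b,\cdot)$ is a diffeomorphism of $\R$. In particular, $E=TM$ if and only if $u$ is smooth.
\end{proposition}

When $T$ is Anosov we set $E=0$ by convention, so that \eqref{product} holds with $k=0$ and $G(b,y)=y$.

Suppose $E\ne TM$. Let $\|D_xT^n\|_E$ be the norm of the map induced by $D_xT^n$ on $TM/E$, and put
$$\chi(\mu)=\lim_{n\to\infty}\frac1n\int\log\|D_xT^n\|_E\,d\mu(x).$$
In Section \ref{sec3} we define a \textit{pressure function} $P(s,q)$ and show that its unique zero in $s$ is
\begin{equation}\label{sq}
s(q)=\min_{\mu\text{ ergodic}}\frac{q\kappa(\mu)+\Lambda(\mu)-h(\mu)}{q\chi(\mu)}>0 .
\end{equation}
If $E=TM$ we set $s(q)=\infty$. In all cases write $s^*(q)=\min\{1,s(q)\}$.

The next theorem covers both kinds of base. It uses the notion of a \textit{transverse} measure (Definition \ref{deffast}), which expresses that $\Gamma$ is not saturated by the fastest unstable curves.

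\begin{theorem}\label{thmgen}
Let $u$ be non-constant and $q\ge1$. Assume that either $s(q)\ge1$, or some ergodic measure attaining the minimum in \eqref{sq} is transverse. Then $\tau_u(q)$ exists and equals $qs^*(q)$.
\end{theorem}

We prove Proposition \ref{propE} in Section \ref{sec3}, and defer Theorem \ref{thmgen} to Section \ref{sec6}. Transversality is verified separately in the two settings.

\vspace{0.2cm}
\noindent\textit{Expanding setting.}
\vspace{0.2cm}

Here no hypothesis is needed. This is our main result.

\begin{theorem}\label{thmexp}
Let $T$ be a smooth expanding map, let $F$ be a smooth skew product \eqref{skew}, and suppose $u$ is non-constant. Then $\tau_u(q)$ exists and equals $qs^*(q)$ for every $q\ge1$.
\end{theorem}

\begin{corollary}\label{corbox}
In the setting of Theorem \ref{thmexp}, the following hold.
\begin{itemize}
\item[(a).] The box dimension of $\Gamma$ exists, and $\dim_B\Gamma=d+1-s^*(1)$.
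\item[(b).] For $q\ge1$, we have $u\in W^{t,q}(M)$ if $0<t<s^*(q)$, and $u\notin W^{t,q}(M)$ if $s^*(q)<t<1$.
\item[(c).] If $u$ is not smooth, the supremum of its H\"older exponents in $(0,1]$ is $\min\{1,\inf_\mu\kappa(\mu)/\chi(\mu)\}$.
\end{itemize}
\end{corollary}

\begin{corollary}\label{corirr}
Suppose the smooth expanding map $T$ preserves no smooth foliation with leaves of dimension $1,\dots,d-1$. Then for every smooth $f$ as in \eqref{skew}, either $u$ is smooth, or Theorem \ref{thmexp} and Corollary \ref{corbox} hold with $\chi(\mu)$ equal to the top Lyapunov exponent of $T$.
\end{corollary}

\begin{remarks}
\emph{(a).} If $d=1$, $\lambda|T'|>1$ and $u$ is not smooth, Corollary \ref{corbox}(a) reduces to \eqref{bedford}.

\emph{(b).} If $E=0$, then $d+1-s^*(1)$ is the singularity dimension of the repeller $\Gamma$. So the box dimension can be smaller than the singularity dimension only if $u$ is smooth along a smooth invariant foliation with leaves of positive dimension.

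\emph{(c).} For $d=2$, Corollary \ref{corirr} applies as soon as $T$ has a periodic point with non-real multipliers.
\end{remarks}

These results are proved in Section \ref{sec4}.

\vspace{0.2cm}
\noindent\textit{Anosov setting.}
\vspace{0.2cm}

For the functions \eqref{weier} over an Anosov base, $s(q)$ depends on $T$ and $\lambda$ but not on $g$.

\begin{theorem}\label{thmano}
Let $T$ be a smooth transitive Anosov diffeomorphism, let $\lambda:M\to(0,1)$ be smooth, and let $q\ge1$. There is a proper linear subspace $\mathcal N_q\subset C^\infty(M)$, closed in the $C^1$ topology, such that for every $g\in C^\infty(M)\setminus\mathcal N_q$ the function \eqref{weier} satisfies $\tau_u(q)=qs^*(q)$. In particular, \eqref{intro} holds for $g\notin\mathcal N_1$.
\end{theorem}

Some exceptional set is necessary, since $g=v-\lambda\,v\circ T$ gives $u=v$ for any smooth $v$. We do not determine the dimension for $g\in\mathcal N_1$. Theorem \ref{thmano} is proved in Section \ref{sec5}.

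\section{Pressure functions}\label{sec3}

We first construct the foliation, then define the pressure, and finally describe the dynamics across the leaves.

\begin{proof}[Proof of Proposition \ref{propE}]
Consider the smooth vector fields on $U\times\R$ whose local flows preserve the closed set $\Gamma$. Multiplication by a smooth function only reparametrizes integral curves. The flows of a sum and of a bracket are limits of compositions of the two original flows, by the Trotter product formulas. So this class is closed under all three operations. It follows that the tangential fields on $U$ form a Lie algebra and a $C^\infty(U)$-module. Hence each $E_x$ is a linear space, and $\dim E_x$ is lower semicontinuous.

For small $U$, the map $F$ is a fibre-preserving diffeomorphism from $U\times\R$ to $T(U)\times\R$ which matches the two pieces of $\Gamma$. Thus $D_xT(E_x)=E_{Tx}$. The set where $\dim E_x$ is maximal is therefore non-empty, open and forward invariant. An expanding map of a connected closed manifold is topologically exact, so this set is $M$. Consequently $E$ has local frames of tangential fields. It is smooth and involutive, and each of its smooth sections is locally tangential.

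By the Frobenius theorem we may choose a small coordinate cube in which $E$ is spanned by tangential fields $\partial_{a_i}$. We may cut off the corresponding functions $\Theta_i$ for large $|y|$, because $u$ is bounded. Join $(0,b)$ to $(a,b)$ by changing $a_1,\dots,a_k$ in turn, and solve $\partial_{a_i}y=\Theta_i$ along the $i$-th segment. Let $G(a,b,y)$ be the final value of the solution with initial value $y$. Then $G$ has the stated properties.

If $k=d$, then \eqref{product} shows that $u$ is smooth. If $u$ is smooth, every $X$ is tangential, with $\Theta=Xu$.
\end{proof}

For the rest of this section assume $m\ge1$. Fix a Markov partition of small diameter for $T$. It gives a finite-to-one coding of $T$ by a subshift of finite type \cite{Bo75,PU10}. For an admissible word $\mathbf i$, let $R_{\mathbf i}\subseteq M$ be the image of its cylinder.

\begin{definition}[modified singular value function]
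For $s\ge0$ and $q\ge1$ put
$$\varphi_n^{s,q}(x)=\frac{\lambda_n(x)^q\,\|D_xT^n\|_E^{qs}}{J_n(x)},\qquad Z_n^{s,q}=\sum_{|\mathbf i|=n}\max_{R_{\mathbf i}}\varphi_n^{s,q}.$$
\end{definition}

\begin{lemma}[pressure function]\label{lemP}
The limit $P(s,q)=\lim_n\frac1n\log Z_n^{s,q}$ exists, and
\begin{equation}\label{vp}
P(s,q)=\max_{\mu\text{ ergodic}}\big\{h(\mu)-\Lambda(\mu)-q\kappa(\mu)+qs\chi(\mu)\big\}.
\end{equation}
It is continuous and strictly increasing in $s$, and its unique zero is \eqref{sq}. If $s(q)<1$, every minimizing measure in \eqref{sq} satisfies $\chi(\mu)>\kappa(\mu)$.
\end{lemma}

\begin{proof}
The sequence $\log\varphi_n^{s,q}$ is subadditive, so $Z_n^{s,q}$ is submultiplicative. By the subadditive variational principle \cite{CFH08} on the subshift, $P(s,q)$ is the supremum over invariant measures of the entropy plus $\lim\frac1n\int\log\varphi_n^{s,q}$. This functional is affine and upper semicontinuous, so the supremum is attained at an ergodic measure. Invariant measures of $T$ lift to the subshift, and the coding preserves entropy. This proves \eqref{vp}.

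The numbers $\chi(\mu)$ and $\kappa(\mu)$ lie between two positive constants, and $h\le\Lambda$. So $P(0,q)<0$, and the assertions on $P(\cdot,q)$ follow. A minimizing measure satisfies $s(q)\chi(\mu)\ge\kappa(\mu)$, which gives the last claim.
\end{proof}

In the next lemma, ``near'' means within a distance independent of $x$, and all constants are independent of $x$ and $n$.

\begin{lemma}[reduced maps]\label{lemred}
For each $x\in M$ there are a smooth map $\pi_x$ into $\R^m$ defined near $x$, a function $u_x$ defined near $0\in\R^m$, and a smooth embedding
$$F_x(b,t)=(S_x(b),f_x(b,t))$$
defined near $0\in\R^m\times\R$. They depend measurably on $x$, satisfy $\pi_x(x)=0$, $u_x(0)=0$, $F_x(0)=0$, and have the following properties.
\begin{itemize}
\item[(a).] The map $\pi_x$ is a translate of the $b$-coordinate in one of finitely many charts. The functions $u_x$ are uniformly $\alpha$-H\"older. The derivatives of each order of $F_x$ and $F_x^{-1}$ are uniformly bounded.
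\item[(b).] Put $\Pi_x(z)=(\pi_xz,u_x(\pi_xz))$. Then $F_x(\Pi_xz)=\Pi_{Tx}(Tz)$ for $z$ near $x$. In particular, $F_x$ maps the graph of $u_x$ into that of $u_{Tx}$.
\item[(c).] For $z,z'$ near $x$,
$$|u(z)-u(z')|+\dist(z,z')\asymp|u_x(\pi_xz)-u_x(\pi_xz')|+\dist(z,z').$$
\item[(d).] Write $F_{T^{n-1}x}\circ\dots\circ F_x=(S_x^n,f_x^n)$. Then
$$\|DS^n_x(0)\|\asymp\|D_xT^n\|_E,\qquad |\partial_tf_x^n(0)|\asymp\lambda_n(x)^{-1},$$
and $\|DS_x^n(0)^{-1}\|\lesssim\|(D_xT^n)^{-1}\|$.
\end{itemize}
\end{lemma}

\begin{proof}
Cover $M$ by finitely many relatively compact subcubes of charts satisfying \eqref{product}, and assign to $x$ the first one containing it. In this chart write $x=(a_x,b_x)$ and $\bar u(b)=u(0,b)$. Define
\begin{align*}
\pi_x(a,b)&=b-b_x, & u_x(b)&=\bar u(b_x+b)-\bar u(b_x),
\end{align*}
and
\begin{align*}
\Phi_x(z,y)&=\big(\pi_xz,\ G(z,\cdot)^{-1}(y)-\bar u(b_x)\big),\\
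\iota_x(b,t)&=\big((a_x,b_x+b),\ G(a_x,b_x+b,\bar u(b_x)+t)\big).
\end{align*}
Put $F_x=\Phi_{Tx}\circ F\circ\iota_x$. By \eqref{product}, $\iota_x$ maps the graph of $u_x$ into $\Gamma$, and $\Phi_x(z,u(z))=\Pi_x(z)$. Since $T$ maps small plaques of the foliation into plaques, $\pi_{Tx}\circ T=S_x\circ\pi_x$ near $x$. This proves (b). Part (c) follows directly from \eqref{product}.

The matrix $DS_x(0)$ represents the action of $D_xT$ on $TM/E$ in the coordinates given by $D\pi_x$ and $D\pi_{Tx}$. Also
$$\partial_tf_x(0)=\partial_yf(x,u(x))\,\frac{\omega(x)}{\omega(Tx)},\qquad \omega(x)=\partial_yG(x,\bar u(b_x)),$$
and $|\omega|\asymp1$. This proves (d). Part (a) follows from compactness and the inverse function theorem.
\end{proof}

Let $\mu$ be ergodic, and abbreviate $\chi=\chi(\mu)$, and likewise $\kappa,\Lambda,h$. A \textit{backward orbit} is a sequence $\hat x=(x_j)_{j\ge0}$ with $Tx_j=x_{j-1}$. Let $\hat\mu$ be the natural extension of $\mu$ to the space of backward orbits. It is shift invariant, and each $x_j$ has law $\mu$. Put
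$$B_j=DF_{x_j}(0),\qquad B_{i,j}=B_{i+1}\cdots B_j\quad(0\le i\le j),$$
where $B_{i,i}$ is the identity.

\begin{lemma}\label{lemos}
Suppose $\chi>\kappa$. For $\hat\mu$-almost every $\hat x$ the following hold.
\begin{itemize}
\item[(a).] For each $\eps>0$ there is $C$ with $\|B_{i,j}\|\le Ce^{(j-i)\chi+\eps j}$ for all $0\le i\le j$.
\item[(b).] $\lambda_n(x_n)=e^{-n\kappa+o(n)}$ and $J_n(x_n)=e^{n\Lambda+o(n)}$.
\item[(c).] There is $v\in\R^m\times\R$, with non-zero $\R^m$-component, such that $|B_{0,j}^{-1}v|=e^{-j\chi+o(j)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (b) is the Birkhoff theorem. The cocycle $DF_x(0)$ is block triangular. By Lemma \ref{lemred}(d), its diagonal blocks have top exponents $\chi$ and $\kappa$, so its own top exponent is $\chi$. Part (a) is the usual tempered estimate in the Oseledets theorem \cite{BP07}. For (c), take $v\neq0$ in the top Oseledets space. It is not vertical, because vertical vectors contract backwards at the rate $\kappa<\chi$.
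\end{proof}

\begin{definition}\label{deffast}
A \emph{fast pair} over $\hat x$ consists of a backward orbit $(y_j)$ and points $p'_j\in\R^{m+1}$, defined for all large $j$, such that $\dist(x_j,y_j)\to0$ exponentially and, with $p_j=\Pi_{x_j}(y_j)$,
$$F_{x_j}(p_j')=p'_{j-1},\qquad \limsup_{j\to\infty}\frac1j\log|p_j'-p_j|\le-\chi .$$
The pair is \emph{transverse} if $p_j'$ does not lie on the graph of $u_{x_j}$. The measure $\mu$ is \emph{transverse} if the set of $\hat x$ having a transverse fast pair has positive outer $\hat\mu$-measure.
\end{definition}

By Lemma \ref{lemred}(b) and the injectivity of $f_x(b,\cdot)$, transversality of a pair does not depend on the large index $j$ at which it is tested.

\section{Formulas in expanding setting}\label{sec4}

In this section $T$ is expanding. We deduce Theorem \ref{thmexp} and its corollaries from Theorem \ref{thmgen}, whose proof in Section \ref{sec6} is independent of this section and the next.

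\subsection{Notations and lemmas}

Assume $m\ge1$. Fix an ergodic measure $\mu$ with $\chi>\kappa$, and a backward orbit $\hat x$ satisfying Lemma \ref{lemos}. Put
$$\Psi_j=F_{x_j}^{-1}\circ\dots\circ F_{x_1}^{-1}.$$

\begin{lemma}\label{lemcontr}
There are $\theta<1$ and a neighbourhood $Q=\{|b|<\rho,\ |t|<\rho\}$ of $0$ on which all the $\Psi_j$ are defined and $\|\Psi_j\|_{C^l(Q)}\le C_l\theta^j$ for every $l$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemred}(d), both diagonal blocks of $B_{i,j}^{-1}$ decay exponentially in $j-i$. The off-diagonal block is a sum of $j-i$ terms with the same decay. So $\|B_{i,j}^{-1}\|\lesssim\theta_0^{j-i}$ for some $\theta_0<1$.

Choose $\theta_0<\theta_1<\theta<1$. The norms $|w|_i=\sum_{j\ge i}\theta_1^{i-j}|B_{i,j}^{-1}w|$ are uniformly equivalent to the Euclidean norm, and $|B_{i+1}^{-1}w|_{i+1}\le\theta_1|w|_i$. In these norms the derivative of each $F_{x_j}^{-1}$ has norm at most $\theta$ on a ball of fixed radius about $0$. This gives the claim for $l\le1$.

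Let $l\ge2$ and assume the claim for $l-1$. In the chain rule for $\Psi_j=F_{x_j}^{-1}\circ\Psi_{j-1}$, every term but one contains at least two derivatives of $\Psi_{j-1}$ of order less than $l$. So in the adapted norms,
$$\|D^l\Psi_j\|\le\theta\|D^l\Psi_{j-1}\|+O(\theta^{2j}),$$
and the claim follows for $l$.
\end{proof}

The next lemma is a version of the smoothness of fast foliations inside an unstable manifold; compare \cite{KS17}. We prove it directly, by Levinson's method of asymptotic integration \cite{L48}.

\begin{lemma}\label{lemfield}
There is a smooth vector field $\xi(b,t)=(X(b),\Theta(b,t))$ on $Q$ such that $X$ vanishes nowhere and $\sup_Q|D\Psi_j\,\xi|\le e^{-j\chi+o(j)}$.
\end{lemma}

\begin{proof}
Write $DF_{x_j}(\Psi_jp)=B_j+R_j(p)$. By Lemma \ref{lemcontr}, $\|R_j\|_{C^l(Q)}\le C_l\theta^j$. With $v$ from Lemma \ref{lemos}(c), consider the equations
\begin{equation}\label{lev}
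\xi_i=B_{0,i}^{-1}v+\sum_{j>i}B_{i,j-1}R_j\xi_j,\qquad i\ge i_0,
\end{equation}
for maps $\xi_i:Q\to\R^{m+1}$. Fix $\eps>0$ with $\sigma:=\theta e^{2\eps}<1$, and use the norm
$$N_l=\sup_{i\ge i_0}e^{i(\chi-\eps)}\|\xi_i\|_{C^l(Q)}.$$
By Lemma \ref{lemos}(a), the sum in \eqref{lev} has $C^l$ norm at most
$$C_lN_l\sum_{j>i}e^{(j-i)\chi+\eps j}\,\theta^j\,e^{-j(\chi-\eps)}\le C'_lN_l\,e^{-i\chi}\sigma^i .$$
So for large $i_0=i_0(l)$ the right side of \eqref{lev} is a contraction, and there is a unique solution of finite norm. By uniqueness for $l=0$, the solutions for different $l$ agree for large $i$. They satisfy
\begin{equation}\label{asym}
\xi_{i-1}=(B_i+R_i)\xi_i,\qquad \sup_Q|\xi_i-B_{0,i}^{-1}v|\lesssim e^{-i\chi}\sigma^i .
\end{equation}
Use the first relation to define $\xi_i$ down to $i=0$, and put $\xi=\xi_0$. Then $\xi$ is $C^l$ for every $l$, and $\xi_j=D\Psi_j\,\xi$. The second relation gives the required decay.

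The maps $F_x$ are skew products. So the $\R^m$-components of \eqref{lev} form a closed system whose coefficients depend only on $b$. Solving by iteration shows that the $\R^m$-component $X_i$ of $\xi_i$ depends only on $b$.

Let $\bar v\ne0$ be the $\R^m$-component of $v$. The $\R^m$-component of $B_{0,i}^{-1}v$ has length at least $|\bar v|/\|B_{0,i}\|\ge e^{-i\chi-o(i)}$. By \eqref{asym}, $X_i$ vanishes nowhere for large $i$. Since $X=X_0$ is the image of $X_i$ under an invertible matrix, it vanishes nowhere.
\end{proof}

\begin{lemma}\label{lemtrans}
Every ergodic measure with $\chi>\kappa$ is transverse.
\end{lemma}

\begin{proof}
Suppose that $\hat x$ satisfies Lemma \ref{lemos} but has no transverse fast pair. Let $p$ be a point of the graph of $u_{x_0}$ close to $0$, say $p=\Pi_{x_0}(y_0)$ with $y_0$ close to $x_0$. Pull $y_0$ back by the inverse branches of $T$ along $\hat x$. This gives a backward orbit $(y_j)$ approaching $\hat x$ exponentially, and $\Pi_{x_j}(y_j)=\Psi_j(p)$ by Lemma \ref{lemred}(b).

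Let $p'\in Q$ lie on the integral curve of $\xi$ through $p$. Integrating along the curve gives $|\Psi_jp'-\Psi_jp|\le e^{-j\chi+o(j)}$. So $(y_j)$ and $p_j'=\Psi_jp'$ form a fast pair, and by assumption $p'$ lies on the graph of $u_{x_0}$. Thus the local flow of $\xi$ preserves this graph near $0$.

Restrict $b$ to a small ball and cut $\Theta$ off in $t$, so that $\xi$ is defined for all $t\in\R$. In the chart assigned to $x_0$, the fibre-preserving diffeomorphism
$$(a,b,t)\mapsto\big((a,b_{x_0}+b),\ G(a,b_{x_0}+b,\bar u(b_{x_0})+t)\big)$$
maps $\{t=u_{x_0}(b)\}$ onto a piece of $\Gamma$. Pushing forward the field $(0,X(b),\Theta(b,t))$, we find that $(a,b)\mapsto(0,X(b-b_{x_0}))$ is tangential near $x_0$. Its value at $x_0$ is not in $E_{x_0}$, because $X(0)\ne0$. This contradicts the definition of $E$. Hence almost every $\hat x$ has a transverse fast pair.
\end{proof}

\subsection{Proofs of Theorem \ref{thmexp} and Corollaries \ref{corbox}, \ref{corirr}}

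\begin{proof}[Proof of Theorem \ref{thmexp}]
If $s(q)\ge1$, Theorem \ref{thmgen} applies directly. If $s(q)<1$, a minimizing ergodic measure has $\chi>\kappa$ by Lemma \ref{lemP}. It is transverse by Lemma \ref{lemtrans}, so Theorem \ref{thmgen} applies again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corbox}]
(a). Use the maximum metric on $M\times\R$. The fibre over $x$ of the $\delta$-neighbourhood of $\Gamma$ is the $\delta$-neighbourhood of the interval $u(B(x,\delta))$. So the volume of this neighbourhood is comparable to $\delta+\mathcal O_\delta^1(u)=\delta^{s^*(1)+o(1)}$, which proves (a).

(b). The Gagliardo integral $\iint|u(z)-u(x)|^q\dist(x,z)^{-d-tq}\,dz\,dx$ is finite if and only if $\sum_{j\ge1}2^{jtq}\mathcal I^q_{2^{-j}}(u)$ is finite. Now apply Theorem \ref{thmexp}.

(c). As $q\to\infty$, $s^*(q)$ decreases to $s_\infty=\min\{1,\inf_\mu\kappa(\mu)/\chi(\mu)\}$. By (b) and the Sobolev embedding theorem, $u$ is $t$-H\"older for every $t<s_\infty$. Conversely, if $u$ is $t$-H\"older, then $\mathcal O^q_\delta(u)\lesssim\delta^{qt}$, so $t\le s^*(q)$ for all $q$.
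\end{proof}

\begin{proof}[Proof of Corollary \ref{corirr}]
By Proposition \ref{propE}, either $E=TM$ and $u$ is smooth, or $E=0$.
\end{proof}

\section{Formulas in Anosov setting}\label{sec5}

Now $T$ is a transitive Anosov diffeomorphism, $\lambda$ and $q$ are fixed, and $u$ is given by \eqref{weier}. The map $g\mapsto u$ is linear and bounded in the supremum norm.

\subsection{Notations and lemmas}

Suppose $s(q)<1$, and fix a minimizing ergodic measure $\mu$. It does not depend on $g$, and $\chi>\kappa$. Write $x_j=T^{-j}x$, and put
$$W(x)=\Big\{x'\in M:\limsup_{j\to\infty}\frac1j\log\dist(x_j,x'_j)\le-\chi\Big\}.$$
By the stable manifold theorem for the fastest exponent of $T^{-1}$ \cite{R79}, $W(x)$ contains an embedded $C^1$ arc for $\mu$-almost every $x$. Call $x$ \textit{regular} if this holds and Lemma \ref{lemos}(b) holds.

For regular $x$ and $x'\in W(x)$, put $A_j=\lambda_j(x_j')$, so that $A_j=e^{-j\kappa+o(j)}$. Define
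\begin{align*}
c_j(g)&=g(x'_j)-g(x_j)+\big(\lambda(x_j')-\lambda(x_j)\big)u(x_{j-1}),\\
\ell_{x,x'}(g)&=u(x')-u(x)+\sum_{j\ge1}c_j(g)/A_j .
\end{align*}
We have $|c_j(g)|\lesssim\|g\|_{C^1}\dist(x_j,x'_j)$ and $\chi>\kappa$. So $\ell_{x,x'}$ is a linear functional, continuous in the $C^1$ norm. It is an analogue of the two-sided series used in \cite{KMY84}.

\begin{lemma}\label{lemell}
If $\ell_{x,x'}(g)\ne0$, there is a transverse fast pair over $(x_j)$.
\end{lemma}

\begin{proof}
Put $t_j=-A_j\sum_{i>j}c_i(g)/A_i$. Then $|t_j|\le e^{-j\chi+o(j)}$ and $t_j=c_j(g)+\lambda(x_j')t_{j-1}$. Since $u(x_j)=g(x_j)+\lambda(x_j)u(x_{j-1})$, the last identity says that
$$F\big(x_j',u(x_j)+t_j\big)=\big(x'_{j-1},u(x_{j-1})+t_{j-1}\big).$$
Let $p_j'$ be these points in the charts centred at $(x_j,u(x_j))$, and take $y_j=x_j$. This is a fast pair. Both $\Gamma$ and its complement are $F$-invariant, so the pair is transverse exactly when $u(x')\ne u(x)+t_0$. This is the condition $\ell_{x,x'}(g)\ne0$.
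\end{proof}

\begin{lemma}\label{lemnonzero}
For each regular $x$ there is $x'\in W(x)$ such that $\ell_{x,x'}$ does not vanish identically on $C^\infty(M)$.
\end{lemma}

\begin{proof}
Take a compact embedded $C^1$ arc in $W(x)$. Its intersection with a ball of radius $\rho$ has length $O(\rho)$. By the Borel--Cantelli lemma, almost every point $x'$ of the arc satisfies $\dist(x',x_j)\ge j^{-2}$ for all large $j$. Excluding countably many points, we may also assume that $x'$ is neither periodic nor in the orbit of $x$. Then for some $c>0$,
$$\dist(x',x_j)\ge cj^{-2}\quad\text{and}\quad\dist(x',x_j')\ge cj^{-2}\qquad\text{for all }j\ge1.$$

Let $g_\rho:M\to[0,1]$ be smooth and supported in $B(x',\rho)$, with $g_\rho(x')=1$ and Lipschitz constant $O(1/\rho)$. Let $u_\rho$ be the corresponding function \eqref{weier}. The $u_\rho$ are uniformly bounded. As $\rho\to0$, $u_\rho(x')\to1$, while $u_\rho\to0$ at each point of the orbit of $x$. Hence $c_j(g_\rho)\to0$ for each $j$.

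Moreover, $g_\rho(x_j')-g_\rho(x_j)$ vanishes unless $\rho\ge cj^{-2}$. So $|c_j(g_\rho)|\lesssim j^2\dist(x_j,x_j')$ uniformly in $\rho$. By dominated convergence, $\ell_{x,x'}(g_\rho)\to1$.
\end{proof}

\subsection{Proof of Theorem \ref{thmano}}

\begin{proof}
If $s(q)\ge1$, let $\mathcal N_q$ be the line spanned by $1-\lambda$. For $g\notin\mathcal N_q$ the function $u$ is non-constant, and Theorem \ref{thmgen} applies.

Suppose $s(q)<1$. Let $\mathcal N_q$ be the set of smooth $g$ such that, for $\mu$-almost every $x$, $\ell_{x,x'}(g)=0$ for all $x'\in W(x)$. A countable union of null sets is null, so $\mathcal N_q$ is a $C^1$-closed linear subspace.

If $\mathcal N_q=C^\infty(M)$, apply its definition to a countable $C^1$-dense set of smooth functions. We find a regular $x$ for which all the $\ell_{x,x'}$ vanish identically, contrary to Lemma \ref{lemnonzero}. So $\mathcal N_q$ is proper.

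If $u$ is constant, then all $c_j(g)$ vanish and $g\in\mathcal N_q$. Thus for $g\notin\mathcal N_q$ the function $u$ is non-constant, and $\mu$ is transverse by Lemma \ref{lemell}. Theorem \ref{thmgen} gives $\tau_u(q)=qs^*(q)$. The statement on the box dimension follows as in Corollary \ref{corbox}(a).
\end{proof}

\section{Proof of Theorem \ref{thmgen}}\label{sec6}

Here $T$ is expanding or Anosov. Since $\mathcal I^q_\delta(u)\lesssim\mathcal O^q_\delta(u)$, it suffices to bound $\mathcal O^q_\delta(u)$ from above and $\mathcal I^q_\delta(u)$ from below. In the following two lemmas $m\ge1$.

\begin{lemma}\label{lemup}
If $0<s<s^*(q)$, then $\mathcal O_\delta^q(u)\lesssim\delta^{qs}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemred} and the mean value theorem, there is $K\ge1$ with the following property. For every $L\ge1$ there are $r_L,C_L>0$ such that, for all $x$ and $|b|\le r_L$,
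\begin{equation}\label{block}
\begin{aligned}
|S_x^Lb|&\le K\|D_xT^L\|_E\,|b|,\\
|u_x(b)|&\le K\lambda_L(x)\,|u_{T^Lx}(S_x^Lb)|+C_L|b| .
\end{aligned}
\end{equation}
The second inequality comes from $u_{T^Lx}(S^L_xb)=f_x^L(b,u_x(b))$. Note that $K$ does not depend on $L$. Since $P(s,q)<0$, we can fix $L$ with
$$K^{2q}Z_L^{s,q}<1\qquad\text{and}\qquad K\max\lambda_L<1.$$

Let $|b|\le r_L$ and $b_i=S_x^{iL}b$. Let $l\le\infty$ be the first index with $|b_l|>r_L$, and iterate the second inequality of \eqref{block} up to this index. If $l=\infty$, the remainder tends to zero. If $l<\infty$, then $|u_{T^{lL}x}(b_l)|\lesssim1\lesssim|b_l|^s$. In both cases
$$|u_x(b)|\lesssim\sum_{i\le l}K^i\lambda_{iL}(x)|b_i|^s\le|b|^sH(x),$$
where
$$H=\sum_{i\ge0}K^{2i}H_i,\qquad H_i(x)=\prod_{j<i}\lambda_L(T^{jL}x)\,\|D_{T^{jL}x}T^L\|_E^s .$$

For a word $\mathbf i$ of length $iL$, let $x_{\mathbf i}$ maximize $H_i$ on $R_{\mathbf i}$. By \eqref{vol}, $\vol R_{\mathbf i}\lesssim J_{iL}(x_{\mathbf i})^{-1}$. Hence
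$$\int_M H_i^q\lesssim\sum_{|\mathbf i|=iL}\ \prod_{j<i}\varphi_L^{s,q}(T^{jL}x_{\mathbf i})\le(Z_L^{s,q})^i,$$
and so $H\in L^q$. By Lemma \ref{lemred}(c), $|u(z)-u(x)|\lesssim H(x)\dist(x,z)^s$ for $z$ near $x$. Take the supremum over $z\in B(x,\delta)$ and integrate the $q$-th power.
\end{proof}

\begin{lemma}\label{lemlow}
If $\mu$ is a transverse ergodic measure with $\chi>\kappa$, then
$$\limsup_{\delta\to0}\frac{\log\mathcal I^q_\delta(u)}{\log\delta}\le\frac{q\kappa+\Lambda-h}{\chi}.$$
\end{lemma}

\begin{proof}
Fix $\gamma>0$. For $p=(b,t)$, write $V_x(p)=|t-u_x(b)|$ for the vertical distance from $p$ to the graph of $u_x$.

\vspace{0.2cm}
\textit{Step 1: Uniform constants.}
\vspace{0.2cm}

The function $h_r(x)=\liminf_n-\frac1n\log\mu(B_n(x,r))$ satisfies $h_r(Tx)\le h_r(x)$, so it is almost everywhere constant. By the Brin--Katok theorem \cite{BK83}, this constant tends to $h$ as $r\to0$. Fix $r$ with $h_r>h-\gamma$, much smaller than the radii in Lemma \ref{lemred}.

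Shifting a transverse fast pair far enough gives one which is defined for all $j\ge0$ and stays as close to the reference orbit as we like. The measure $\hat\mu$ is shift invariant and outer measure is countably subadditive. So there are constants $C,c,\eta>0$ and a set $\Omega$ of positive outer measure such that each $\hat x\in\Omega$ has a fast pair with
\begin{equation}\label{unif1}
\dist(x_j,y_j)+|p_j|+|p_j'|\le\min\{r/4,\,Ce^{-\eta j}\}\quad(j\ge0),\qquad V_{x_0}(p_0')\ge c.
\end{equation}
Fix $0<\eps<\min\{\eta,\alpha\gamma/4,(\chi-\kappa)/3\}$, and put $\Delta_j=p_j'-p_j$. By Lemma \ref{lemos}, after shrinking $\Omega$ and enlarging $C$ we also have, for $0\le i\le j$,
\begin{equation}\label{unif2}
\begin{aligned}
\|B_{i,j}\|&\le Ce^{(j-i)\chi+\eps j}, & |\Delta_j|&\le Ce^{-j(\chi-\eps)},\\
\lambda_j(x_j)&\ge C^{-1}e^{-j(\kappa+\eps)}, & J_j(x_j)&\le Ce^{j(\Lambda+\eps)},
\end{aligned}
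\end{equation}
and $\Omega$ still has positive outer measure.

Below, $n$ is large, and implied constants depend neither on $n$ nor on $\hat x\in\Omega$. Put
$$\beta=e^{-\alpha\gamma n},\qquad\delta_n=e^{-n(\chi-2\eps)},\qquad Y_n(\hat x)=B_n(y_n,e^{-\gamma n}).$$

\vspace{0.2cm}
\textit{Step 2: Moving the pair to nearby orbits.}
\vspace{0.2cm}

Let $z\in Y_n(\hat x)$, and put $\zeta_j=\Pi_{x_j}(T^{n-j}z)$ for $0\le j\le n$. Then $F_{x_j}(\zeta_j)=\zeta_{j-1}$ and $|\zeta_j-p_j|\lesssim\beta$. Take any $w_n\in\R^m\times\{0\}$ with $|w_n|\le\beta e^{-n\chi}$, and define
$$\zeta_n'=\zeta_n+\Delta_n+w_n,\qquad \zeta_{j-1}'=F_{x_j}(\zeta_j'),\qquad w_j=\zeta_j'-\zeta_j-\Delta_j .$$
We claim that these points are defined and that
\begin{equation}\label{claim}
|w_j|\le\beta^{1/2}\qquad\text{for }0\le j\le n.
\end{equation}

Suppose this holds for all $j>i$. For such $j$,
\begin{align*}
w_{j-1}={}&\big[F_{x_j}(\zeta_j+\Delta_j+w_j)-F_{x_j}(\zeta_j+\Delta_j)\big]\\
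&+\big[F_{x_j}(\zeta_j+\Delta_j)-F_{x_j}(\zeta_j)-F_{x_j}(p_j+\Delta_j)+F_{x_j}(p_j)\big].
\end{align*}
The second derivatives of $F_{x_j}$ are bounded. So by \eqref{unif1} and \eqref{unif2}, $w_{j-1}=B_jw_j+e_j$, where
$$|e_j|\lesssim(e^{-\eta j}+\beta^{1/2})|w_j|+\beta e^{-j(\chi-\eps)} .$$
Thus $w_l=B_{l,n}w_n+\sum_{l<j\le n}B_{l,j-1}e_j$ for $i\le l\le n$. With $W_l=e^{l\chi}|w_l|$, \eqref{unif2} gives
$$W_l\lesssim n\beta e^{2\eps n}+\sum_{l<j\le n}e^{\eps j}(e^{-\eta j}+\beta^{1/2})W_j .$$
By the choice of $\eps$, the coefficients of the $W_j$ have bounded sum. The discrete Gronwall inequality yields $W_i\lesssim n\beta e^{2\eps n}=o(\beta^{1/2})$. This proves \eqref{claim} by downward induction.

\vspace{0.2cm}
\textit{Step 3: Oscillation near each point of $Y_n(\hat x)$.}
\vspace{0.2cm}

By \eqref{claim}, $|\zeta_0'-p_0'|\lesssim\beta^{1/2}$, so $V_{x_0}(\zeta_0')\ge c/2$. By Lemma \ref{lemred}(b) and the mean value theorem,
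$$V_{x_{j-1}}(\zeta'_{j-1})=|\partial_tf_{x_j}(\tilde\zeta_j)|\,V_{x_j}(\zeta_j'),\qquad |\tilde\zeta_j|\lesssim(e^{-\eta j}+\beta^{1/2})^\alpha .$$
The sum of the $|\tilde\zeta_j|$ over $j\le n$ is bounded. So Lemma \ref{lemred}(d) gives
$$V_{x_n}(\zeta_n')\gtrsim\lambda_n(x_n)\gtrsim e^{-n(\kappa+\eps)}.$$

Write $\zeta_n'=(b',t')$. Then $|t'-u_{x_n}(\pi_{x_n}z)|\le|\Delta_n|\le\delta_n$, and $\delta_n=o(e^{-n(\kappa+\eps)})$. By Lemma \ref{lemred}(c), every $z'\in B(z,\delta_n)$ with $\pi_{x_n}z'=b'$ satisfies
$$|u(z')-u(z)|\gtrsim e^{-n(\kappa+\eps)}.$$
As $w_n$ varies, $b'$ fills a ball of radius $\beta e^{-n\chi}$ at distance $o(\delta_n)$ from $\pi_{x_n}z$. The corresponding points $z'$ fill a set of volume $\gtrsim(\beta e^{-n\chi})^d$. Hence, for all $z\in Y_n(\hat x)$,
\begin{equation}\label{local}
\delta_n^{-d}\int_{B(z,\delta_n)}|u(z')-u(z)|^q\,dz'\gtrsim e^{-nd(\alpha\gamma+2\eps)}e^{-nq(\kappa+\eps)} .
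\end{equation}

\vspace{0.2cm}
\textit{Step 4: Counting.}
\vspace{0.2cm}

Fix a small $r_*$ depending only on $T$. By hyperbolicity, there is $C_1$ depending only on $T$ such that the following holds with $l=\lceil C_1\gamma n\rceil$. The set $Y_n(\hat x)$ contains $B_{n+l}(y_n,r_*)$ if $T$ is expanding, and it contains $T^lB_{n+2l}(T^{-l}y_n,r_*)$ if $T$ is Anosov. Also $J_n(y_n)\asymp J_n(x_n)$, by \eqref{unif1} and the H\"older continuity of $J$. So \eqref{vol} gives
\begin{equation}\label{volY}
\vol Y_n(\hat x)\gtrsim e^{-n(\Lambda+\eps+C_2\gamma)},
\end{equation}
with $C_2$ depending only on $T$.

Let $2\nu$ be the outer measure of $\Omega$. For every $n$, the set $\{x_n:\hat x\in\Omega\}$ has outer $\mu$-measure at least $2\nu$. For large $n$, those of its points $x$ with $\mu(B_n(x,r))\le e^{-n(h-\gamma)}$ form a set of outer measure at least $\nu$. A maximal $(n,r)$-separated subset of this set therefore has at least $\nu e^{n(h-\gamma)}$ points.

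For each of these points choose a corresponding $\hat x\in\Omega$. Since $Y_n(\hat x)\subseteq B_n(x_n,r/2)$, the resulting sets $Y_n(\hat x)$ are disjoint. Combining this with \eqref{local} and \eqref{volY}, we obtain
$$\mathcal I^q_{\delta_n}(u)\gtrsim\exp\big(-n(q\kappa+\Lambda-h+C_3\gamma)\big),$$
where $C_3$ does not depend on $\gamma$. For $\delta_n\le\delta<\delta_{n-1}$ we have $\mathcal I^q_\delta(u)\gtrsim\mathcal I^q_{\delta_n}(u)$. So the upper limit in the lemma is at most $(q\kappa+\Lambda-h+C_3\gamma)/(\chi-2\eps)$. Let $\gamma\to0$, which forces $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgen}]
For every $s<s^*(q)$ we have $\mathcal O_\delta^q(u)\lesssim\delta^{qs}$. This is Lemma \ref{lemup} if $m\ge1$, and it is clear if $m=0$, since $u$ is then smooth.

If $s(q)<1$, apply Lemma \ref{lemlow} to a transverse minimizing measure. This is allowed by Lemma \ref{lemP}, and gives $\mathcal I^q_\delta(u)\ge\delta^{qs(q)+o(1)}$.

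If $s(q)\ge1$, choose a relatively compact coordinate ball $U$ on which $u$ is non-constant. Let $u_\delta$ be a mollification of $u$ at a scale which is a small fixed multiple of $\delta$. The gradient of the mollifier has mean zero, so
$$\|\nabla u_\delta\|^q_{L^q(U)}\lesssim\delta^{-q}\mathcal I^q_\delta(u).$$
Since $u_\delta\to u$ uniformly on $U$, the left side cannot tend to zero along any sequence $\delta\to0$. Thus $\mathcal I^q_\delta(u)\gtrsim\delta^q$ for small $\delta$.

In both cases the two bounds match, and $\tau_u(q)=qs^*(q)$.
\end{proof}

\section{Examples}\label{sec7}

We end with three applications of Theorem \ref{thmexp}.

\vspace{0.2cm}
\noindent\textit{A graph below its singularity dimension.}
\vspace{0.2cm}

On $\mathbb T^2$ let $T(x_1,x_2)=(2x_1,3x_2)$ and $g(x)=\cos2\pi x_1$, and let $\lambda\in(1/2,1)$ be constant. Then $u$ is the classical Weierstrass function of $x_1$, so $E$ is spanned by $\partial_{x_2}$. Every measure has $\chi=\log2$, and Lebesgue measure has $h=\Lambda$. Hence
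$$\dim_B\Gamma=3+\frac{\log\lambda}{\log2},$$
whereas the singularity dimension is $3+\log\lambda/\log3$. So the quotient by $E$ cannot be omitted.

\vspace{0.2cm}
\noindent\textit{A nonlinear base with anti-diagonal derivative.}
\vspace{0.2cm}

Let $S$ be a smooth expanding circle map having two periodic orbits with different Lyapunov exponents, and put $T(x_1,x_2)=(Sx_2,Sx_1)$. By specification, the periodic points of $T^2=S^2\times S^2$ with two distinct exponents are dense. At such a point an invariant line field must be horizontal or vertical. A continuous invariant line field is therefore horizontal everywhere or vertical everywhere. This is impossible, as $T$ exchanges the two directions. So Corollary \ref{corirr} applies.

Let $\lambda\in(0,1)$ be constant. Since $\|D_xT^n\|=\max_i|(S^n)'(x_i)|$ and $P_{\rm top}(S,-\log|S'|)=0$, the pressure for $E=0$ is
$$P(s,q)=q\log\lambda+P_{\rm top}\big(S,(qs-1)\log|S'|\big).$$
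Thus for \textit{every} smooth $g$ on $\mathbb T^2$, either $\sum_n\lambda^ng\circ T^n$ is smooth, or its graph has box dimension $\max\{2,3-s\}$, where
$$P_{\rm top}\big(S,(s-1)\log|S'|\big)=-\log\lambda .$$

\vspace{0.2cm}
\noindent\textit{Conjugacies to linear maps.}
\vspace{0.2cm}

Let $T$ be a smooth expanding map of $\mathbb T^d$ with lift $x\mapsto Lx+\psi(x)$, where $\psi$ is periodic. Let $\mathrm{id}+H$ be the conjugacy from $T$ to $L$, with $H$ periodic. Suppose $\ell$ is a linear form with $\ell\circ L=\beta\ell$ for a real number $\beta$. Then $u=\ell\circ H$ satisfies
$$u(Tx)=\beta u(x)-\ell(\psi(x)).$$
This is a system \eqref{skew} with $\kappa(\mu)=\log|\beta|$ for all $\mu$. Corollary \ref{corbox} therefore gives the box dimension of the graph of this component of the conjugacy, and its critical Sobolev and H\"older exponents below $1$. If $L$ is diagonalizable over $\R$, these exponents for the conjugacy itself are the minima over an eigenbasis.

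\end{document}
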